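\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathbf B}
\newcommand{\f}{\mathbf f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ao}{\mathbb A_0}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\tf}{\widetilde f}
\newcommand{\pa}{\mathtt a}
\newcommand{\pb}{\mathtt b}
\newcommand{\Ire}{I^{\mathrm{re}}}
\newcommand{\Iim}{I^{\mathrm{im}}}
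\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}

\title[Integral global bases]{Integral global bases for quantum Borcherds-Bozec algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global bases over $\Z[q,q^{-1}]$ for the negative half, the irreducible highest weight modules and the modified form of a quantum Borcherds-Bozec algebra of arbitrary symmetrizable type. For a quiver with loops, the basis of the negative half is the Lusztig-Bozec basis of simple perverse sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{quantum Borcherds-Bozec algebras} come from quivers with loops. Lusztig attached a class of simple perverse sheaves to such a quiver \cite{Lus93}. Bozec \cite{Boz1} identified their Grothendieck group with the algebra $U^-_\cA$ generated over $\cA=\Z[q,q^{-1}]$ by the Chevalley generators and their divided powers. Thus $U^-_\cA$ has a \emph{canonical basis} when the Borcherds-Cartan matrix is symmetric. The algebra itself is defined for every symmetrizable matrix.

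For Kac-Moody algebras, Kashiwara's \emph{global bases} \cite{Kas91} exist over $\cA$ in all symmetrizable types and agree with Lusztig's canonical bases \cite{GL}. They extend to the modified quantum group \cite{Lus,Kas94}. For quantum Borcherds algebras, global bases are due to Jeong, Kang and Kashiwara \cite{JKK}, and their geometry was studied in \cite{KS,LL}.

Building on Bozec's crystals \cite{Boz2}, Fan, Kang, Kim and Tong obtained global bases of $U^-$ and $V(\lambda)$ for quantum Borcherds-Bozec algebras \cite[Theorem 5.9]{FKKT}. They work over $\F[q,q^{-1}]$, where $\F$ is an extension of $\Q$ by square roots, and they use the form generated by the primitive generators. Fan, Han, Kang and Kim \cite{FHKK} removed the square roots and compared the global basis with an automorphic image of the canonical basis. These bases are in general not bases of $U^-_\cA$. For the Jordan quiver they consist of rescaled products of power sums, whereas the canonical basis consists of Schur functions (see Remark \ref{rem:jordan}). Kang, Kim and Tong categorified $U^-_\cA$ by Khovanov-Lauda-Rouquier algebras and compared projective modules with perverse sheaves for certain classes of quantum groups attached to quivers \cite{KKT1,KKT2}.

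Our goal is the integral theory, for every symmetrizable matrix. We construct a bar-invariant, almost orthonormal $\cA$-basis $\B$ of $U^-_\cA$, and obtain
\[
U^-_\cA\cap\cL\cap\overline{\cL}=\Z\B\ \xrightarrow{\ \sim\ }\ (U^-_\cA\cap\cL)/q(U^-_\cA\cap\cL),
\]
where $\cL$ is the crystal lattice (Theorem \ref{thm:main}). The basis $\B$ does not depend on the parameters of Lusztig's bilinear form, and it induces a basis with the same properties in every $V(\lambda)$ (Theorem \ref{thm:V}). For a quiver with loops, $\B$ \emph{equals} the basis of simple perverse sheaves, with no condition on isotropic vertices (Theorem \ref{thm:geom}). Its structure constants are positive as soon as the real part of the matrix is symmetric (Proposition \ref{prop:pos}). The theorem of \cite{FKKT} follows by an automorphism and extension of scalars, and we express their basis explicitly in terms of $\B$ (Proposition \ref{prop:FKKT}). Finally, for a finite index set and the geometric choice of parameters, we construct a global basis of the whole modified algebra (Theorem \ref{thm:dot}).

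We do not run a new grand-loop argument. We replace each occurrence of an imaginary generator by a new \emph{real} vertex which is used only once, take the global basis of the resulting Kac-Moody algebra, and substitute rank one basis elements for the new vertices. A similar passage to a Kac-Moody algebra was used by Ishii \cite{Ish} for path models of Borcherds algebras, and Li and Lin \cite{LL} observed that the canonical basis of a quantum Borcherds algebra does not depend on the number of loops. For $V(\lambda)$ we use the known device of adding a vertex, as in \cite{Li,FH}. For the modified algebra we follow the strategy of \cite[Chapters 24, 25]{Lus}.

Section 1 fixes notation and treats rank one. Section 2 introduces the substitution maps, and Section 3 uses them to study the crystal lattice. The bases of $U^-$ and $V(\lambda)$ are constructed in Sections 4 and 5. Section 6 compares them with the earlier bases, and Section 7 deals with the modified algebra.

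\section{Quantum Borcherds-Bozec algebras}

We use the conventions of \cite{FKKT}. Let $A=(a_{ij})_{i,j\in I}$ be an integer matrix with $a_{ii}\in\{2,0,-2,\dots\}$, $a_{ij}\le0$ for $i\ne j$, and $r_ia_{ij}=r_ja_{ji}$ for some $r_i\in\Z_{>0}$. Fix a Borcherds-Cartan datum for $A$, with weight lattice $P$, dominant weights $P^+$, simple roots $\alpha_i$ and coroots $h_i$, so that $(\alpha_i,\lambda)=r_i\langle h_i,\lambda\rangle$. An index $i$ is \emph{real} if $a_{ii}=2$, \emph{imaginary} if $a_{ii}\le0$, and \emph{isotropic} if $a_{ii}=0$. We will often use that
\begin{equation}\label{eq:neg}
(\alpha_i,\alpha_k)\le0\qquad\text{for all } i\in\Iim,\ k\in I.
\end{equation}
Put $I^\infty=(\Ire\times\{1\})\cup(\Iim\times\Z_{>0})$, $q_i=q^{r_i}$ and $q_{(i)}=q_i^{a_{ii}/2}$. Let $\Ao\subset\Q(q)$ be the ring of functions regular at $q=0$. The sign $\equiv$ denotes congruence modulo $q$ times the $\Ao$-lattice under discussion.

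The algebra $U^-$ is generated over $\Q(q)$ by $f_{il}$, $(i,l)\in I^\infty$, of degree $|f_{il}|=-l\alpha_i$, with defining relations
\begin{equation}\label{eq:serre}
\sum_{m+n=1-la_{ji}}(-1)^mf_j^{(m)}f_{il}f_j^{(n)}=0\quad(j\in\Ire,\ j\ne i),\qquad
[f_{il},f_{kn}]=0\quad(a_{ik}=0).
\end{equation}
Here $f_j^{(n)}=f_{j1}^n/[n]_j!$. Let $U^-_\cA$ be the $\cA$-subalgebra generated by the $f_j^{(n)}$ and the $f_{il}$. The bar involution ($\overline q=q^{-1}$) and the linear anti-involution $*$ fix all $f_{il}$.

Give $U^-\otimes U^-$ the product $(x\otimes y)(x'\otimes y')=q^{-(|y|,|x'|)}xx'\otimes yy'$, and fix rational functions $\nu_{il}\in1+q\Z_{\ge0}[[q]]$. By \cite{Boz1} (see \cite[Sections 1, 2]{FKKT}), there are a coassociative algebra homomorphism $\varrho:U^-\to U^-\otimes U^-$ and a non-degenerate symmetric form $(\ ,\ )_L$, for which distinct degrees are orthogonal and $(1,1)_L=1$, such that
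\[
\varrho(f_{il})=\sum_{m+n=l}q_{(i)}^{-mn}f_{im}\otimes f_{in},\qquad (f_{il},f_{il})_L=\nu_{il},\qquad (x,yz)_L=(\varrho(x),y\otimes z)_L .
\]

A family is \emph{almost orthonormal} if its Gram matrix is congruent to the identity modulo $q\Ao$. Such a family is linearly independent. If it is a basis with $\Ao$-span $L$, then comparison of lowest order terms gives the following facts.
\begin{itemize}
\item[(O1)] The form is anisotropic, and $L=\{u\mid(u,u)\in\Ao\}$.
\item[(O2)] Let $N$ be the span of finitely many basis vectors $c$. If $u\in L$ and $(u,c)\in q\Ao$ for all these $c$, then $u$ is congruent to its orthogonal projection to $N^\perp$.
\end{itemize}

Let $U^-[i]$ be the subalgebra generated by the $f_{il}$ with $i$ fixed. If $a_{ii}<0$, it is free on the $f_{il}$, and we let $\B[i]$ be the set of monomials $f_{i,\mathbf c}=f_{ic_1}\cdots f_{ic_p}$. If $a_{ii}=0$, we identify it with the algebra of symmetric functions \cite{Mac} by $f_{il}=\mathsf h_l$, and we let $\B[i]$ be the set of Schur functions $\mathsf s_\pi$. In both cases $\B[i]$ is a $\Z$-basis of the ring generated by the $f_{il}$. It is stable under $*$, and its structure constants lie in $\N$. Let $\cL[i]$ be its $\Ao$-span.

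\begin{lemma}\label{lem:rank1}
For $i\in\Iim$, we have $\varrho(\cL[i])\subset\cL[i]\otimes\cL[i]$, and $\B[i]$ is almost orthonormal.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{eq:neg}. If $\mathbf d=(d_1,\mathbf d')$ has at least two parts, then $(f_{i,\mathbf c},f_{i,\mathbf d})_L=(\varrho(f_{i,\mathbf c}),f_{id_1}\otimes f_{i,\mathbf d'})_L$. Together with symmetry and $\nu_{il}\equiv1$, this recursion shows that the form is $\Ao$-valued on $\cL[i]$, and it determines the values at $q=0$. If $a_{ii}<0$, then $\varrho$ is congruent to deconcatenation of monomials, and the recursion gives $\delta_{\mathbf c,\mathbf d}$. If $a_{ii}=0$, the Hall inner product satisfies the same recursion.
\end{proof}

We recall the primitive generators \cite[Proposition 2.3]{FKKT}. The element $\pb_{il}$ is the orthogonal projection of $f_{il}$ to the complement of the subalgebra generated by the $f_{ik}$, $k<l$. These elements generate $U^-$, are bar-invariant, and satisfy $\varrho(\pb_{il})=\pb_{il}\otimes1+1\otimes\pb_{il}$. Put $\tau_{il}=(\pb_{il},\pb_{il})_L$. Let $\tau_{il}e'_{il}$ and $\tau_{il}\partial_{il}$ be the adjoints of left and right multiplication by $\pb_{il}$. Every $e'_{il}$ commutes with every $\partial_{kn}$, we have $e'_{il}\pb_{kn}=\partial_{il}\pb_{kn}=\delta_{ik}\delta_{ln}$, and
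\begin{equation}\label{eq:der}
\begin{aligned}
e'_{il}(uu')&=e'_{il}(u)u'+q^{l(\alpha_i,|u|)}u\,e'_{il}(u'),\\
\partial_{il}(uu')&=u\,\partial_{il}(u')+q^{l(\alpha_i,|u'|)}\partial_{il}(u)u'.
\end{aligned}
\end{equation}

Let $j$ be real, and omit the index $l=1$. Every $u$ has a unique \emph{string decomposition} $u=\sum_nf_j^{(n)}u_n$ with $e'_ju_n=0$, and $\tf_ju=\sum_nf_j^{(n+1)}u_n$ \cite[Section 3]{Kas91}. Since $e'_jf_j^{(n)}u=q_j^{1-n}f_j^{(n-1)}u$ for $u\in\ker e'_j$, there are $c_n\in1+q\Ao$ such that
\begin{equation}\label{eq:string}
(f_j^{(n)}u,u')_L=c_n\,(u,u'_n)_L\qquad(u\in\ker e'_j,\ u'\in U^-).
\end{equation}
Put $\tf_j^*=*\circ\tf_j\circ*$. A linear map commuting with $e'_j$ and with left multiplication by $f_j$ respects string decompositions, so it commutes with $\tf_j$. Similarly, a map commuting with $\partial_j$ and with right multiplication by $f_j$ commutes with $\tf_j^*$.

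The quantum Borcherds-Bozec algebra $U$ is the Drinfeld double of \cite[Definition 2.1]{FKKT}. It has generators $e_{il},f_{il},q^h$, a triangular decomposition, and an involution $\omega$ exchanging $e_{il}$ with $f_{il}$ and $q^h$ with $q^{-h}$. With $K_i=q^{r_ih_i}$ and $\pa_{il}=\omega(\pb_{il})$, we have
\begin{equation}\label{eq:ab}
\begin{gathered}
{[}\pa_{il},\pb_{kn}]=\delta_{ik}\delta_{ln}\tau_{il}(K_i^l-K_i^{-l}),\\
\Delta(\pb_{il})=\pb_{il}\otimes1+K_i^l\otimes\pb_{il},\qquad
\Delta(\pa_{il})=\pa_{il}\otimes K_i^{-l}+1\otimes\pa_{il}.
\end{gathered}
\end{equation}
For $\lambda\in P^+$, let $V(\lambda)=U^-v_\lambda$ be the irreducible highest weight module. By \cite{KK} (see \cite[Section 3]{FKKT}), the annihilator of $v_\lambda$ in $U^-$ is
\begin{equation}\label{eq:ann}
\sum_{j\in\Ire}U^-f_j^{\langle h_j,\lambda\rangle+1}+\sum_{i\in\Iim,\ \langle h_i,\lambda\rangle=0}\ \sum_{l\ge1}U^-f_{il}.
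\end{equation}

\section{Substitution maps}

A \emph{letter} is a triple $s=(i,l,k)\in\Sigma:=\Iim\times\Z_{>0}\times\Z_{>0}$. It has \emph{color} $i_s=i$ and \emph{length} $l_s=l$, and the third entry only distinguishes copies. Put $\beta_s=l_s\alpha_{i_s}$, and put $\beta_j=\alpha_j$ for $j\in\Ire$. On $\Ire\sqcup\Sigma$ define
\[
s\cdot s=2\quad(s\in\Sigma),\qquad a\cdot a'=(\beta_a,\beta_{a'})\quad\text{in all other cases}.
\]
Every finite subset is a Cartan datum in the sense of \cite{Lus}. Let $\f$ be the negative half of the associated Kac-Moody quantum group, with generators $\theta_a$ and integral form $\f_\cA$. We use the notation $e'_a,\partial_a,\tf_a,\tf_a^*$ in $\f$ as well. A \emph{left} (resp.\ \emph{right}) \emph{crystal monomial} is an element obtained from $1$ by applying operators $\tf_a$ (resp.\ $\tf_a^*$).

We need the following known results; see \cite[Theorems 4, 6, 7]{Kas91}, \cite[Theorem 2.1.1]{Kas93} and \cite[14.3.2, 14.4.3, 14.4.13, 33.1.3]{Lus}.
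\begin{itemize}
\item[(K1)] The algebra $\f$ is defined by the quantum Serre relations.
\item[(K2)] The left crystal monomials span an $\Ao$-lattice $\tL$. The global basis $\tB$ is an $\cA$-basis of $\f_\cA$ and an $\Ao$-basis of $\tL$. Its elements are bar-invariant, and its image in $\tL/q\tL$ is the set of classes of left crystal monomials. Hence a bar-invariant element of $\f_\cA$ which is congruent to $b\in\tB$ equals $b$. Moreover $\tB^*=\tB$, so the same statements hold for right crystal monomials.
\item[(K3)] The lattice $\tL$ contains the string components of its elements. Each $\theta_a^n\f$ is spanned by a subset of $\tB$; put $\varepsilon_a(b)=\max\{n\mid b\in\theta_a^n\f\}$. The relation $b\equiv\tf_a^{\,n}b'$ is a bijection between the $b\in\tB$ with $\varepsilon_a(b)=n$ and the $b'\in\tB$ with $\varepsilon_a(b')=0$. For such a pair, $\theta_a^{(n)}b'-b\in\theta_a^{n+1}\f$, and $b\equiv\theta_a^{(n)}y$ for some $y\in\tL\cap\ker e'_a$ with $y\equiv b'$.
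\item[(K4)] For a symmetric Cartan datum, the structure constants of the global basis lie in $\N[q,q^{-1}]$.
\end{itemize}

For a finite set $S\subset\Sigma$, let $\f_S$ be the span of the monomials in which each letter of $S$ occurs exactly once and no other letter occurs. There is no restriction on the $\theta_j$, $j\in\Ire$. Put $\tB_S=\tB\cap\f_S$ and $\tL_S=\tL\cap\f_S$. If $s\notin S$, then $\tf_s$ and $\tf_s^*$ act on $\f_S$ as left and right multiplication by $\theta_s$. So (K2) and (K3) give
\begin{equation}\label{eq:peel}
\{b\in\tB_{S\cup\{s\}}\mid\varepsilon_s(b)>0\}=\theta_s\tB_S\qquad(s\notin S).
\end{equation}

A \emph{filling} of $S$ is a family $x=(x_s)_{s\in S}$ with $x_s\in U^-[i_s]$ of degree $-\beta_s$. A \emph{refinement} of $S$ is a family of products $x_s=\theta_{t_1}\cdots\theta_{t_p}$ of letters of color $i_s$ and total length $l_s$, in which no letter is used twice, whether for the same or for different $s$.

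\begin{lemma}\label{lem:subst}
For a filling $x$, the substitution $\theta_j\mapsto f_j$, $\theta_s\mapsto x_s$ defines a linear map $\ev_x:\f_S\to U^-$. For a refinement $x$ using the set of letters $S'$, the substitution $\theta_j\mapsto\theta_j$, $\theta_s\mapsto x_s$ defines a linear map $\f_S\to\f_{S'}$. For $j\in\Ire$, these maps respect $j$-string decompositions and commute with $\tf_j$ and $\tf_j^*$.
\end{lemma}

\begin{proof}
By (K1), we need only check the Serre relations of degree at most one in each letter. These are the relations among the $\theta_j$, the commutators $[\theta_s,\theta_t]$ with $s\cdot t=0$, and the relations of degree $1-\langle h_j,\beta_s\rangle$ in $\theta_j$ and degree one in $\theta_s$. The first two kinds are clearly preserved.

For $y$ of degree $-\beta$, put $\ad_j(y)=f_jy-q^{-(\alpha_j,\beta)}yf_j$. By the $q$-binomial theorem, a relation of the third kind says that $\ad_j^{m+1}(y)=0$, where $m=-\langle h_j,\beta\rangle$. Since $\ad_j$ is a skew derivation, $\ad_j^{m+m'+1}(yy')$ is a linear combination of the $\ad_j^n(y)\ad_j^{n'}(y')$ with $n+n'=m+m'+1$. So the relation passes from $y$ and $y'$ to $yy'$, and therefore it holds for $x_s$. (For fillings this is also contained in \cite[Theorem 1.4]{FKKT}.)

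Finally, $e'_jx_s=\partial_jx_s=0$ and $j\cdot s=(\alpha_j,\beta_s)$. By \eqref{eq:der}, the maps commute with $e'_j$ and $\partial_j$. They also commute with left and right multiplication by the $j$-th generator.
\end{proof}

We also call the map $\f_S\to\f_{S'}$ a refinement. For $b\in\tB_S$, define the \emph{descent set}
\[
D(b)=\{j\in\Ire\mid\varepsilon_j(b)>0\}\cup\{i_s\mid s\in S,\ \varepsilon_s(b)>0\}\subset I .
\]
It is finite, and it is non-empty unless $b=1$.

\begin{lemma}\label{lem:descent}
Let $b\in\tB_S$.
\begin{itemize}
\item[(a)] Write $b\equiv\tf^*_{a_m}\cdots\tf^*_{a_1}1$, and let $s=a_k$ be a letter. Then $\varepsilon_s(b)>0$ if and only if $(\beta_s,\beta_{a_1}+\dots+\beta_{a_{k-1}})=0$.
\item[(b)] If $\Phi:\f_S\to\f_{S'}$ is a refinement, then $\Phi(b)\in\tB_{S'}$ and $D(\Phi(b))=D(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y$ be the given crystal monomial, and let $y'$ be the one obtained by omitting $\tf_s^*$. Put $n=-(\beta_s,\beta_{a_1}+\dots+\beta_{a_{k-1}})\ge0$. For $a\ne s$, both $e'_s$ and left multiplication by $\theta_s$ commute with $\tf_a^*$. Hence $e'_sy=q^ny'$. This applies to all right crystal monomials in $\f_S$, so $e'_s\tL_S\subset\tL$.

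If $n>0$, then $e'_sb\in q\tL$. This excludes $b=\theta_sb'$ with $b'\in\tB$, so $\varepsilon_s(b)=0$ by \eqref{eq:peel}. If $n=0$, then $\theta_s$ commutes with $\theta_{a_1},\dots,\theta_{a_{k-1}}$ by \eqref{eq:neg}. Thus $y=\theta_sy'$, and $b\in\theta_s\tB$.

(b) By Lemma \ref{lem:subst}, $\Phi$ sends crystal monomials to crystal monomials, on either side. It preserves $\f_\cA$ and commutes with the bar involution, so $\Phi(b)\in\tB$ by (K2). It respects string decompositions, so it preserves $\varepsilon_j$ for real $j$ by (K3). By (a) and \eqref{eq:neg}, an imaginary $i$ lies in $D(b)$ exactly when the color $i$ occurs in $a_1,\dots,a_m$ and all terms before its first occurrence are orthogonal to $\alpha_i$. Refinement does not change this condition.
\end{proof}

\section{Crystal lattice and polarization}

\begin{definition}
Let $\cL\subset U^-$ be the sum of the $\ev_x(\tL_S)$, taken over all $S$ and all fillings with $x_s\in\cL[i_s]$.
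\end{definition}

By (K2) and Lemma \ref{lem:subst}, $\cL$ is the smallest $\Ao$-submodule which contains $1$ and is stable under the $\tf_j$ and under left multiplication by the $\cL[i]$. It is also the smallest one which contains $1$ and is stable under the $\tf_j^*$ and under right multiplication by the $\cL[i]$. By (K3), it contains the string components of its elements. All fillings in this section satisfy $x_s\in\cL[i_s]$.

For $i\in\Iim$, let $\varrho^{[i]}(u)$ be the component of $\varrho(u)$ in $U^-[i]\otimes U^-$. The map $\varrho^{[i]}$ is an algebra homomorphism. We call $u\in\cL$ \emph{$i$-trivial} if $\varrho^{[i]}(u)\equiv1\otimes u$ modulo $q\cL[i]\otimes\cL$.

\begin{lemma}\label{lem:trivial}
Let $i\in\Iim$. Then $\varrho^{[i]}(\cL)\subset\cL[i]\otimes\cL$. If $b\in\tB_S$ and $i\notin D(b)$, then $\ev_x(b)$ is $i$-trivial.
\end{lemma}

\begin{proof}
For $j\in\Ire$, we have $\varrho^{[i]}(uf_j)=\varrho^{[i]}(u)(1\otimes f_j)$. Since $\partial_j(u)\otimes f_j$ is a component of $\varrho(u)$, coassociativity gives $\varrho^{[i]}\partial_j=(1\otimes\partial_j)\varrho^{[i]}$. Hence $\varrho^{[i]}\tf_j^*=(1\otimes\tf_j^*)\varrho^{[i]}$. Moreover,
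\[
\varrho^{[i]}(ux_s)=\varrho^{[i]}(u)(1\otimes x_s)\quad(i_s\ne i),\qquad
\varrho^{[i]}(ux_s)=\varrho^{[i]}(u)\varrho(x_s)\quad(i_s=i).
\]
By \eqref{eq:neg} and Lemma \ref{lem:rank1}, these three operations preserve $\cL[i]\otimes\cL$. This proves the inclusion.

The first two operations preserve $i$-triviality. So does the third if $(\alpha_i,|u|)\ne0$, because then
\[
(1\otimes u)\varrho(x_s)=\sum q^{-(|u|,|x_{s(1)}|)}x_{s(1)}\otimes ux_{s(2)}\equiv1\otimes ux_s .
\]
Write $b$ as a right crystal monomial modulo $q\tL$. If $i\notin D(b)$, then by Lemma \ref{lem:descent}(a) this condition holds each time a letter of color $i$ is applied.
\end{proof}

\begin{proposition}\label{prop:polar}
We have $(\cL,\cL)_L\subset\Ao$. If $u,u'\in\cL$ are $i$-trivial and $x,x'\in\cL[i]$, then
\begin{equation}\label{eq:polar}
(xu,x'u')_L\equiv(x,x')_L\,(u,u')_L .
\end{equation}
\end{proposition}

\begin{proof}
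In non-zero degree, $\cL$ is spanned by elements of two kinds: $xu$ with $x\in\cL[i]$ of non-zero degree and $u\in\cL$, and $f_j^{(n)}u$ with $n>0$ and $u\in\cL\cap\ker e'_j$. The first assertion follows by induction on the height, using $(xu,u')_L=(x\otimes u,\varrho^{[i]}(u'))_L$ and \eqref{eq:string}.

Left multiplication by $\varrho(x')$ preserves $\cL[i]\otimes\cL$. Therefore
\[
(xu,x'u')_L\equiv(x\otimes u,\varrho(x')(1\otimes u'))_L=\sum(x,x'_{(1)})_L\,(u,x'_{(2)}u')_L .
\]
If $x'_{(2)}$ has non-zero degree, then $(u,x'_{(2)}u')_L=(\varrho^{[i]}(u),x'_{(2)}\otimes u')_L\equiv0$. The remaining term is the right side of \eqref{eq:polar}.
\end{proof}

\section{Existence and uniqueness of integral global bases}

A \emph{word} is a sequence $w=((i_1,n_1),\dots,(i_m,n_m))$ in $I\times\Z_{>0}$. To each imaginary entry we attach the letter $s_k=(i_k,n_k,m+1-k)$, and $S(w)$ denotes the set of these letters. Define $b_w\in\tB_{S(w)}$ by $b_\emptyset=1$ and, for $w=((i,n),w')$, by
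\[
b_w=\theta_{s_1}b_{w'}\quad(i\in\Iim),\qquad b_w\equiv\tf_i^{\,n}b_{w'}\quad(i\in\Ire).
\]

Fix a total order on $I$. The empty word is \emph{adapted}. A word $w=((i,n),w')$ is \emph{adapted} if $w'$ is adapted, $i\notin D(b_{w'})$, and $i=\min D(b_w)$. A filling is \emph{basic} if $x_s\in\B[i_s]$ for all $s$. For an adapted word $w$ and a basic filling $x$ of $S(w)$, put
\[
G(w,x)=\ev_x(b_w).
\]

\begin{proposition}\label{prop:ortho}
The family $(G(w,x))$ is almost orthonormal.
\end{proposition}

\begin{proof}
We use induction on the height. Take two members $G(w,x)$ and $G(z,y)$ of the same non-zero degree. Write $w=((i,n),w')$ and $z=((k,p),z')$, where we may assume $i\le k$. Let $x',y'$ be the induced fillings for $w',z'$. Note that $i\notin D(b_z)$ if $i<k$.

Suppose that $i$ is imaginary. Then $G(w,x)=x_{s_1}G(w',x')$, and $G(w',x')$ is $i$-trivial by Lemma \ref{lem:trivial}. If $i<k$, then $G(z,y)$ is $i$-trivial, and \eqref{eq:polar} shows that the pairing is congruent to $0$. If $i=k$, then \eqref{eq:polar} shows that it is congruent to $(x_{s_1},y_{s_1})_L\,(G(w',x'),G(z',y'))_L$. Lemma \ref{lem:rank1} and induction finish this case.

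Suppose that $i$ is real. By (K3) and Lemma \ref{lem:subst}, $G(w,x)\equiv f_i^{(n)}u$ with $u\in\cL\cap\ker e'_i$ and $u\equiv G(w',x')$. If $i<k$, then $G(z,y)$ is congruent to an element of $\cL\cap\ker e'_i$. If $i=k$, then $G(z,y)\equiv f_i^{(p)}u'$ with $u'\in\cL\cap\ker e'_i$ and $u'\equiv G(z',y')$. Now apply \eqref{eq:string} and induction.
\end{proof}

\begin{proposition}\label{prop:straight}
For every $b\in\tB_S$ there are an adapted word $w$ and a refinement $\Phi$ with $\Phi(b_w)=b$. For every basic filling $x$ of $S$, the element $\ev_x(b)$ is an $\N$-linear combination of the $G(w,y)$.
\end{proposition}

\begin{proof}
We use induction on the height. Let $b\ne1$ and $i=\min D(b)$. If $i$ is real, put $n=\varepsilon_i(b)$ and take $b'$ as in (K3). If $i$ is imaginary, apply \eqref{eq:peel} repeatedly to write $b=\theta_{t_1}\cdots\theta_{t_p}b'$, where $p\ge1$, the $t_k$ have color $i$, and $b'\in\tB$ satisfies $i\notin D(b')$. In this case put $n=\sum l_{t_k}$.

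By induction, $b'=\Phi'(b_{w'})$ with $w'$ adapted. Put $w=((i,n),w')$. Let $\Phi=\Phi'$ in the real case, and extend $\Phi'$ by $\theta_{s_1}\mapsto\theta_{t_1}\cdots\theta_{t_p}$ in the imaginary case. Then $\Phi(b_w)=b$; in the real case this holds because both sides lie in $\tB$ and are congruent. By Lemma \ref{lem:descent}(b), $D(b_w)=D(b)$ and $D(b_{w'})=D(b')$. So $w$ is adapted.

We have $\ev_x\circ\Phi=\ev_{x'}$, where each $x'_s$ is a product of some of the $x_t$, and hence lies in $\N\B[i_s]$. The last assertion follows because $\ev_{x'}$ is multilinear in $x'$.
\end{proof}

Let $\B$ be the set of all $G(w,x)$. For $i\in I$ and $n\ge1$, put $\cI_{i,n}=\sum_{l\ge n}U^-[i]_{-l\alpha_i}U^-$. For real $i$ this is $f_i^nU^-$.

\begin{theorem}\label{thm:main}
Let $A$ be any even symmetrizable Borcherds-Cartan matrix.
\begin{itemize}
\item[(a)] The set $\B$ is an $\cA$-basis of $U^-_\cA$ and an $\Ao$-basis of $\cL=\{u\mid(u,u)_L\in\Ao\}$. It is almost orthonormal, and its elements are bar-invariant. In particular,
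\[
U^-_\cA\cap\cL\cap\overline\cL=\Z\B\ \xrightarrow{\ \sim\ }\ (U^-_\cA\cap\cL)/q(U^-_\cA\cap\cL).
\]
\item[(b)] $\B\cup-\B=\{u\in U^-_\cA\mid\overline u=u,\ (u,u)_L\in1+q\Ao\}$.
\item[(c)] The set $\B$ depends neither on the order on $I$ nor on the $\nu_{il}$, and $\B^*=\B$.
\item[(d)] Each $\cI_{i,n}$ is spanned by a subset of $\B$. If $i$ is the least element of $I$, this subset consists of the $G(w,x)$ for which $w$ begins with $(i,n_1)$, $n_1\ge n$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For $b\in\tB_S$ and $x$ basic, $\ev_x(b)$ is bar-invariant and lies in $U^-_\cA\cap\cL$. These elements span $\cL$ over $\Ao$. They also span $U^-_\cA$ over $\cA$, since every monomial in its generators is obtained by substitution from a monomial in some $\f_\cA\cap\f_S$. Propositions \ref{prop:ortho} and \ref{prop:straight} and (O1) now give the assertions on $\B$. The isomorphism follows from $\cA\cap\Ao=\Z[q]$ and $\Z[q]\cap\Z[q^{-1}]=\Z$.

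(b) By (a), an element of the right side is $\sum n_bb$ with $n_b\in\Z$ and $\sum n_b^2=1$.

(c) By Proposition \ref{prop:straight}, $\N\B$ is the additive monoid generated by all $\ev_x(b)$ with $b\in\tB_S$ and $x$ basic. This description involves neither the order nor the $\nu_{il}$. The monoid is stable under $*$, because $\ev_x(b)^*=\ev_{x^*}(b^*)$. Finally, $\B$ is its set of indecomposable elements.

(d) By (c), we may assume that $i$ is least. The listed elements lie in $\cI_{i,n}$. Conversely, $\cI_{i,n}$ is spanned by elements $\ev_x(b)$ with $x$ basic, where $\varepsilon_i(b)\ge n$ if $i$ is real, and $b\in\theta_s\tB$ with $i_s=i$ and $l_s\ge n$ if $i$ is imaginary. For such $b$, the proof of Proposition \ref{prop:straight}, with $t_1=s$ in the imaginary case, produces a word beginning with $(i,n_1)$, $n_1\ge n$.
\end{proof}

\begin{definition}
We call $\B$ the \emph{integral global basis} of $U^-$.
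\end{definition}

\begin{proposition}\label{prop:pos}
If $a_{jk}=a_{kj}$ for all real $j,k$, then the structure constants of $\B$ lie in $\N[q,q^{-1}]$.
\end{proposition}

\begin{proof}
We may assume that $I$ is finite. Letters can be renamed by refinements. So by Proposition \ref{prop:straight} it suffices to show that $\tB_S\tB_{S'}\subset\N[q,q^{-1}]\tB$ for disjoint $S,S'$. This is clear if $\Ire=\emptyset$, so assume $\Ire\ne\emptyset$.

On a connected component $C$ of the diagram of $\Ire$, the $r_j$ have a common value $r_C$. Let $\f^C$ be the algebra of the Cartan datum $C\sqcup\Sigma$ with $j\cdot k$ and $j\cdot s$ as before, $s\cdot s=2r_C$, and $s\cdot t=-r_C$ for $s\ne t$. This is $r_C$ times a symmetric datum, so (K4) applies to $\f^C$.

No relation of $\f^C_S$ changes the order of the letters. Hence $\f^C_S=\bigoplus_{\mathbf s}\f^C_{\mathbf s}$, where $\mathbf s=(s_1,\dots,s_p)$ runs over the orderings of $S$. By (K2), every global basis element of $\f^C_S$ lies in one summand. Generators from different components commute in $\f$, so there is a well-defined map $\bigotimes_C\f^C_{\mathbf s}\to\f_S$ given by
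\[
\bigotimes_Cy^C_0\theta_{s_1}y^C_1\cdots\theta_{s_p}y^C_p\longmapsto
\Big(\prod_Cy^C_0\Big)\theta_{s_1}\Big(\prod_Cy^C_1\Big)\cdots\theta_{s_p}\Big(\prod_Cy^C_p\Big),
\]
where the $y^C_k$ are monomials in the $\theta_j$, $j\in C$. For $j\in C$, it intertwines $e'_j$, left multiplication by $\theta_j$, and hence $\tf_j$, on the factor $C$ with the same operators on $\f_S$. So tensor products of left crystal monomials go to left crystal monomials, and all of these are obtained as $\mathbf s$ varies. By (K2), tensor products of global basis elements go onto $\tB_S$. These maps are multiplicative under concatenation of orderings, and the claim follows from (K4).
\end{proof}

\section{Global bases of highest weight modules}

Let $\lambda\in P^+$. The module $V(\lambda)$ has a non-degenerate symmetric form with orthogonal weight spaces such that
\begin{equation}\label{eq:contra}
\{v_\lambda,v_\lambda\}=1,\qquad\{\pb_{il}v,v'\}=-\{v,K_i^l\pa_{il}v'\}\quad((i,l)\in I^\infty).
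\end{equation}
It is the form of \cite[Section 3]{FKKT}, rescaled on each weight space by an element of $1+q\Ao$.

Adjoin to $I$ a real index $0$ with $r_0=1$, $\nu_0=1$ and $(\alpha_0,\alpha_i)=-(\lambda,\alpha_i)$. Let $\widehat U^-\supset U^-$ be the resulting algebra, and let $\widehat\B$ be its integral global basis. Put
\[
M=U^-f_0U^-,\qquad N=\sum_{(i,l)\in I^\infty}M\pb_{il}.
\]
By Theorem \ref{thm:main}(c) and (d), both spaces are spanned by subsets of $\widehat\B$. The orthogonal complement $N^\perp$ of $N$ in $M$ is the common kernel of the $\partial_{il}$, $(i,l)\in I^\infty$. For $u\in U^-$, let $z_u$ be the orthogonal projection of $uf_0$ to $N^\perp$.

\begin{lemma}\label{lem:thick}
For $u,u'\in U^-$, we have $\{uv_\lambda,u'v_\lambda\}=(z_u,z_{u'})_L$.
\end{lemma}

\begin{proof}
The space $N^\perp\cong M/N$ is a left $U^-$-module, and $z_u=u\cdot f_0$. Say that $z\in N^\perp$ has weight $\mu$ if $|z|=\mu-\lambda-\alpha_0$. Then $(\alpha_i,|z|)=(\alpha_i,\mu)$ for $i\in I$, and
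\[
\pb_{kn}\cdot z=\pb_{kn}z-q^{n(\alpha_k,\mu)}z\pb_{kn}.
\]
Indeed, the right side differs from $\pb_{kn}z$ by an element of $N$, and it is killed by all $\partial_{il}$ by \eqref{eq:der}. The operators $e'_{il}$ preserve $N^\perp$ and kill $f_0$. They satisfy $(\pb_{il}\cdot z,z')_L=\tau_{il}(z,e'_{il}z')_L$, and \eqref{eq:der} gives
\[
e'_{il}(\pb_{kn}\cdot z)=q^{-ln(\alpha_i,\alpha_k)}\pb_{kn}\cdot e'_{il}z+\delta_{ik}\delta_{ln}\big(1-q^{2l(\alpha_i,\mu)}\big)z .
\]
By \eqref{eq:ab} and \eqref{eq:contra}, the operators $-\tau_{il}^{-1}K_i^l\pa_{il}$ on $V(\lambda)$ kill $v_\lambda$ and satisfy the same two identities. These identities compute both forms recursively from $\{v_\lambda,v_\lambda\}=1=(f_0,f_0)_L$.
\end{proof}

Put $\B(\lambda)=\{b\in\B\mid bv_\lambda\ne0\}$, $V(\lambda)_\cA=U^-_\cA v_\lambda$ and $\cL(\lambda)=\cL v_\lambda$. The bar involution of $V(\lambda)$ is given by $\overline{uv_\lambda}=\overline uv_\lambda$.

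\begin{theorem}\label{thm:V}
The family $\B^\lambda=(bv_\lambda)_{b\in\B(\lambda)}$ is an $\cA$-basis of $V(\lambda)_\cA$ and an $\Ao$-basis of $\cL(\lambda)=\{v\mid\{v,v\}\in\Ao\}$. It is almost orthonormal, and its elements are bar-invariant. In particular,
\[
V(\lambda)_\cA\cap\cL(\lambda)\cap\overline{\cL(\lambda)}=\Z\B^\lambda\ \xrightarrow{\ \sim\ }\ (V(\lambda)_\cA\cap\cL(\lambda))/q(V(\lambda)_\cA\cap\cL(\lambda)).
\]
\end{theorem}

\begin{proof}
For $b,b'\in\B$, we have $(bf_0,b'f_0)_L=(b,b')_L$. So $bf_0\in\pm\widehat\B$ by Theorem \ref{thm:main}(b). If $bf_0\in N$, then $z_b=0$, and $bv_\lambda=0$ by Lemma \ref{lem:thick}. Otherwise $z_b\equiv bf_0$ by (O2). Thus $\B^\lambda$ is almost orthonormal by Lemma \ref{lem:thick}. The rest follows from Theorem \ref{thm:main}(a) and (O1).
\end{proof}

\section{Comparison with canonical bases}

Suppose first that $A$ is the symmetric matrix of a finite quiver, possibly with loops, and take $r_i=1$ and $\nu_{il}=\prod_{k=1}^l(1-q^{2k})^{-1}$. Let $\mathcal P$ be the set of simple perverse sheaves which occur, up to shift, in the Lusztig sheaves. Let $\mathcal K$ be the free $\cA$-module on $\mathcal P$, with $q$ acting by a shift. We use the following results of \cite{Boz1} and \cite[8.1.10, 9.2]{Lus}; see also \cite[Section 1.3]{KKT1}.
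\begin{itemize}
\item[(G1)] Induction makes $\mathcal K$ an algebra whose structure constants lie in $\N[q,q^{-1}]$. Verdier duality is a ring involution which inverts $q$ and permutes $\mathcal P$.
\item[(G2)] There is an algebra isomorphism $U^-_\cA\cong\mathcal K$ which sends the $f_j^{(n)}$ and $f_{il}$ to self-dual elements of $\mathcal P$, and sends $(\ ,\ )_L$ to the geometric pairing.
\item[(G3)] The set $\mathcal P$ is almost orthonormal for the geometric pairing.
\end{itemize}

\begin{theorem}\label{thm:geom}
Under the isomorphism $U^-_\cA\cong\mathcal K$, we have $\B=\mathcal P$.
\end{theorem}

\begin{proof}
By (G1) and (G2), Verdier duality is the bar involution. By (G3) and Theorem \ref{thm:main}(a), we have $\mathcal P\subset\cL$, and hence $\mathcal P\subset U^-_\cA\cap\cL\cap\overline\cL=\Z\B$. Using (G3) again, we get $\mathcal P\subset\pm\B$. So for each $b\in\B$ exactly one of $\pm b$ lies in $\mathcal P$.

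We determine the sign by induction on the height. If $b\ne1$, then $b\in\cI_{i,1}$ for some $i$. Order $I$ so that $i$ is least. Then $b=G(w,x)$ with $w=((i,n),w')$, and $b'=G(w',x')$ lies in $\mathcal P$ by induction. Put $y=f_i^{(n)}$ if $i$ is real, $y=x_{s_1}$ if $a_{ii}<0$, and $y=\mathsf h_\pi$ if $a_{ii}=0$ and $x_{s_1}=\mathsf s_\pi$.

In each case $b$ has coefficient $1$ in $yb'$. For real $i$ this follows from (K3) and Theorem \ref{thm:main}(d). For isotropic $i$ it holds because $\mathsf s_\pi$ has coefficient $1$ in $\mathsf h_\pi$. As $y$ is a product of elements of $\mathcal P$, we have $yb'\in\N[q,q^{-1}]\mathcal P$. Hence $b\in\mathcal P$.
\end{proof}

We return to an arbitrary matrix $A$, and extend scalars to the field $\F\subset\mathbf R$ generated by the square roots of the positive integers. By \cite[Propositions 3.3, 3.4]{FKKT}, the lattices $\cL$ and $\cL(\lambda)$ then become the crystal lattices used there.

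If $a_{ii}<0$, then $\pb_{il}\equiv f_{il}$ by (O2). If $a_{ii}=0$, then $\pb_{il}=\mathsf p_l/l$, where $\mathsf p_l$ is the power sum. By the proof of Lemma \ref{lem:subst}, there is an automorphism $\phi$ of $U^-$ which sends $f_{il}$ to $\pb_{il}$ when $a_{ii}<0$ and fixes the other generators (compare \cite[Section 2.1]{KKT1}). It satisfies $\phi\circ\ev_x=\ev_{\phi(x)}$, so it preserves $\cL$. It commutes with the bar involution, preserves the ideals \eqref{eq:ann}, and maps $\F\otimes U^-_\cA$ onto the $\F[q,q^{-1}]$-form of \cite{FKKT}. Thus Theorems \ref{thm:main} and \ref{thm:V} imply \cite[Theorem 5.9]{FKKT}.

Let $\mathbf P[i]$ be the set of monomials in the $\pb_{il}$ if $a_{ii}<0$, and the set of the $\mathsf p_\sigma/\sqrt{z_\sigma}$ if $a_{ii}=0$. Here $\sigma$ is a partition with $m_l$ parts equal to $l$, and $z_\sigma=\prod_ll^{m_l}m_l!$.

\begin{proposition}\label{prop:FKKT}
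The global basis of $U^-$ constructed in \cite{FKKT} consists of the elements $\ev_x(b_w)$ with $w$ adapted and $x_s\in\mathbf P[i_s]$. Its transition matrix to $\phi(\B)$ is block diagonal and independent of $q$. The block of $w$ is a tensor product of identity matrices and of one normalized character table $(\chi^\pi(\sigma)/\sqrt{z_\sigma})_{\sigma,\pi\vdash n}$ for each isotropic entry $(i,n)$ of $w$.
\end{proposition}

\begin{proof}
By multilinearity and $\mathsf p_\sigma=\sum_\pi\chi^\pi(\sigma)\mathsf s_\pi$, the stated elements have the stated transition matrix. So they form a basis of $\cL$, are bar-invariant, and lie in the form of \cite{FKKT}. It remains to show that each is congruent to an element of the crystal basis $\mathcal B(\infty)$ used there.

We use induction on the length of $w=((i,n),w')$. The case of real $i$ follows from Lemma \ref{lem:subst}. If $i$ is imaginary, then $u=\ev_{x'}(b_{w'})$ is $i$-trivial. By Theorem \ref{thm:main}(d), \eqref{eq:polar} and (O2), $u$ is congruent to its projection $u_0$ to $\cI_{i,1}^\perp=\bigcap_l\ker e'_{il}$. Let $(c_1,\dots,c_p)$ be the composition or partition labelling $x_{s_1}$. The definition of the Kashiwara operators in \cite[Section 3]{FKKT} gives $x_{s_1}u_0=\tf_{ic_1}\cdots\tf_{ic_p}u_0$. These operators preserve the lattice and $\mathcal B(\infty)$, which completes the induction.
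\end{proof}

\begin{remark}\label{rem:jordan}
Without isotropic indices, the basis of \cite{FKKT} is therefore $\phi(\B)$. Together with Theorem \ref{thm:geom}, this agrees with the comparison stated in \cite{FHKK}. For the Jordan quiver, however, no graded algebra automorphism takes the canonical basis to a basis of rescaled $\mathsf p_\sigma$. Indeed, $f_{i1}^2=\mathsf s_{(2)}+\mathsf s_{(1,1)}$ is a sum of two canonical basis elements, while it is a single $\mathsf p_\sigma$.
\end{remark}

\section{Global bases of the modified algebra}

In this section $I$ is finite and $\nu_{il}=\prod_{k=1}^l(1-q_i^{2k})^{-1}$. The matrix $A$ need not be symmetric. For real $i$, write $f_{il}$ and $e_{il}$ for the $l$-th divided powers. For all $i$, put $E_{il}=(-q_i)^le_{il}$. Let $\dot U=\bigoplus_{\zeta\in P}U1_\zeta$ be the modified algebra, defined as in \cite[23.1]{Lus}.

\begin{lemma}\label{lem:EF}
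The elements $E_{ik}$ and $f_{jl}$ commute for $i\ne j$, and
\begin{equation}\label{eq:EF}
E_{ik}f_{il}1_\zeta=\sum_{r\ge0}\begin{bmatrix}n\\r\end{bmatrix}_if_{i,l-r}E_{i,k-r}1_\zeta,\qquad n=\langle h_i,\zeta\rangle+(k-l)\frac{a_{ii}}2 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:ab}. For real $i$, \eqref{eq:EF} is the usual formula in $U_q(\mathfrak{sl}_2)$. Let $i$ be imaginary. Since $\Delta(f_{il})=\sum_{m+m'=l}q_{(i)}^{-mm'}f_{im}K_i^{m'}\otimes f_{im'}$, the Drinfeld relation \cite[Definition 2.1]{FKKT} for the pair $f_{il},f_{ik}$ reads
\[
\sum_rq_{(i)}^{-r(k+l-2r)}\nu_{ir}\big(e_{i,k-r}K_i^{-r}f_{i,l-r}-f_{i,l-r}K_i^re_{i,k-r}\big)=0,
\]
where $\nu_{i0}=1$. Multiplying by $1_\zeta$, we obtain
\[
\sum_r\nu_{ir}q_i^{-nr}e_{i,k-r}f_{i,l-r}1_\zeta=\sum_r\nu_{ir}q_i^{nr}f_{i,l-r}e_{i,k-r}1_\zeta .
\]
The integer $n$ depends on $k,l$ only through $k-l$. Hence $e_{ik}f_{il}1_\zeta=\sum_rd_rf_{i,l-r}e_{i,k-r}1_\zeta$, where $\sum_rd_rT^r=R(q_i^nT)/R(q_i^{-n}T)$ and $R(T)=\sum_r\nu_{ir}T^r$. We have $R(q_i^2T)=(1-T)R(T)$, so the $q$-binomial theorem gives $d_r=(-q_i)^{-r}\left[\begin{smallmatrix}n\\r\end{smallmatrix}\right]_i$ for every $n\in\Z$.
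\end{proof}

Composing $\omega$ with a rescaling of the weight spaces of $U$, we get an involution $\omega'$ which exchanges $f_{il}$ and $E_{il}$. It reverses the coproduct, and $\omega'(\pb_{il})=(-q_i)^l\pa_{il}$. Write $u^+=\omega'(u)$ for $u\in U^-$.

The elements $bc^+1_\zeta$, with $b,c\in\B$ and $\zeta\in P$, form a basis of $\dot U$. The coefficients in \eqref{eq:EF} are bar-invariant elements of $\cA$. Hence the $\cA$-span $\dot U_\cA$ of this basis is a subalgebra, and the semilinear map fixing this basis is a ring involution, again called bar. Say that $(b_1,c_1)$ is \emph{lower} than $(b,c)$ if $b_1$ has smaller height than $b$ and $c_1$ has smaller height than $c$. By \eqref{eq:EF}, $c^+b1_\zeta-bc^+1_\zeta$ is an $\cA$-combination of lower basis elements.

For $\mu\in P^+$, let $V(-\mu)$ be $V(\mu)$ with the action twisted by $\omega'$, and denote its generator by $v_{-\mu}$. For $\lambda,\mu\in P^+$, put
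\[
T_{\lambda,\mu}=V(\lambda)\otimes V(-\mu),\qquad\eta_{\lambda,\mu}=v_\lambda\otimes v_{-\mu},\qquad b\boxtimes c=bv_\lambda\otimes c^+v_{-\mu}.
\]
The $b\boxtimes c$ with $(b,c)\in\B(\lambda)\times\B(\mu)$ form a basis of $T_{\lambda,\mu}$. Let $T_\cA$ and $\cL_T$ be their spans over $\cA$ and $\Ao$.

\begin{lemma}\label{lem:tensor}
We have $T_\cA=\dot U_\cA\eta_{\lambda,\mu}$, and $u\eta_{\lambda,\mu}\mapsto\overline u\eta_{\lambda,\mu}$ is a well-defined involution of $T_{\lambda,\mu}$. For $b,c\in\B$, there is a unique bar-invariant element $(b\diamond c)_{\lambda,\mu}\in T_\cA$ congruent to $b\boxtimes c$ modulo $q\cL_T$. It differs from $b\boxtimes c$ by lower terms, and it vanishes if $b\boxtimes c=0$.
\end{lemma}

\begin{proof}
Put $\zeta=\lambda-\mu$ and $\eta=\eta_{\lambda,\mu}$. The coproduct gives $c^+\eta=1\boxtimes c$ and $b\eta=b\boxtimes1$. The coproducts of the $f_{il}$ are integral, and $V(-\mu)_\cA$ is stable under $\dot U_\cA$ by \eqref{eq:EF}. So $bc^+\eta-b\boxtimes c$ is an $\cA$-combination of lower terms.

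Put $m_{b,c}=bc^+1_\zeta$ if $b\in\B(\lambda)$, and $m_{b,c}=c^+b1_\zeta$ otherwise. These elements form a bar-invariant $\cA$-basis of $\dot U_\cA1_\zeta$. Those with $b\boxtimes c=0$ kill $\eta$. The others map to an $\cA$-basis of $T_\cA$ which is unitriangular with respect to the $b\boxtimes c$. So the annihilator of $\eta$ is stable under the bar involution, and the induced involution is unitriangular over $\cA$. Now \cite[Lemma 24.2.1]{Lus} gives the elements $(b\diamond c)_{\lambda,\mu}$ for $b\boxtimes c\ne0$. They form a bar-invariant basis of both $T_\cA$ and $\cL_T$, so $0$ is the only bar-invariant element of $T_\cA\cap q\cL_T$.
\end{proof}

\begin{lemma}\label{lem:stable}
For $\kappa\in P^+$, there is a $U$-linear map $\gamma:T_{\lambda+\kappa,\mu+\kappa}\to T_{\lambda,\mu}$ which sends $\eta_{\lambda+\kappa,\mu+\kappa}$ to $\eta_{\lambda,\mu}$. It sends $(b\diamond c)_{\lambda+\kappa,\mu+\kappa}$ to $(b\diamond c)_{\lambda,\mu}$ for all $b,c\in\B$.
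\end{lemma}

\begin{proof}
By \eqref{eq:ab}, the product form on $V(\lambda)\otimes V(\kappa)$ satisfies \eqref{eq:contra}. It is anisotropic by Theorem \ref{thm:V}. Hence $v_\lambda\otimes v_\kappa$ generates an irreducible submodule, and we obtain an isometric embedding $\chi:V(\lambda+\kappa)\to V(\lambda)\otimes V(\kappa)$. By (O1), $\chi$ preserves the lattices. Moreover, $\chi(bv_{\lambda+\kappa})$ equals $bv_\lambda\otimes v_\kappa$ plus terms whose second factor has weight different from $\kappa$. Twisting by $\omega'$ and exchanging the factors gives $\chi':V(-\mu-\kappa)\to V(-\kappa)\otimes V(-\mu)$ with the corresponding properties.

Define $\Omega:V(\kappa)\otimes V(-\kappa)\to\Q(q)$ by
\[
\Omega(v\otimes v')=\prod_i(-q_i)^{n_i}\,\{v,v'\}\qquad\text{if } v \text{ has weight } \kappa-\sum_in_i\alpha_i .
\]
By \eqref{eq:ab} and \eqref{eq:contra}, $\Omega$ vanishes on the images of all $\pb_{il}$ and $\pa_{il}$. So it is a homomorphism to the trivial module. By Theorem \ref{thm:V}, it takes values in $q\Ao$ on pairs of lattice vectors with $\sum n_i>0$.

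Therefore $\gamma=(1\otimes\Omega\otimes1)\circ(\chi\otimes\chi')$ satisfies $\gamma(b\boxtimes c)\equiv b\boxtimes c$, and it sends the generator to the generator. By Lemma \ref{lem:tensor}, it commutes with the bar involutions and preserves the $\cA$-forms. The uniqueness in Lemma \ref{lem:tensor} gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:dot}
For $b,c\in\B$ and $\zeta\in P$, there is a unique $b\diamond_\zeta c\in\dot U_\cA1_\zeta$ such that
\[
(b\diamond_\zeta c)\,\eta_{\lambda,\mu}=(b\diamond c)_{\lambda,\mu}\qquad\text{for all }\lambda,\mu\in P^+\text{ with }\lambda-\mu=\zeta .
\]
These elements are bar-invariant and form an $\cA$-basis of $\dot U_\cA$.
\end{theorem}

\begin{proof}
Choose $d\ge1$ at least as large as the heights of $b$ and $c$. Let $F_d$ be the $\cA$-span of the $b_1c_1^+1_\zeta$ with $b_1,c_1$ of height at most $d$. Call a pair $(\lambda,\mu)$ with $\lambda-\mu=\zeta$ \emph{large} if all $\langle h_i,\lambda\rangle$ and $\langle h_i,\mu\rangle$ are at least $d$. By \eqref{eq:ann}, all such $b_1,c_1$ then lie in $\B(\lambda)\cap\B(\mu)$. So $u\mapsto u\eta_{\lambda,\mu}$ maps $F_d$ isomorphically onto the $\cA$-span of the corresponding $b_1\boxtimes c_1$.

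Let $b\diamond_\zeta c\in F_d$ be the preimage of $(b\diamond c)_{\lambda,\mu}$. Any two pairs with difference $\zeta$ can be moved to a common large pair by adding pairs $(\kappa,\kappa)$ with $\kappa\in P^+$. By Lemma \ref{lem:stable}, $b\diamond_\zeta c$ does not depend on the large pair, and it has the required property for all pairs. The injectivity on each $F_d$ gives uniqueness, and uniqueness gives bar-invariance. Finally, $b\diamond_\zeta c-bc^+1_\zeta$ is an $\cA$-combination of lower terms, so these elements form an $\cA$-basis.
\end{proof}

\begin{thebibliography}{FHKK}

\bibitem[Bo1]{Boz1} T. Bozec, \emph{Quivers with loops and perverse sheaves}, Math. Ann. \textbf{362} (2015), 773--797.

\bibitem[Bo2]{Boz2} T. Bozec, \emph{Quivers with loops and generalized crystals}, Compositio Math. \textbf{152} (2016), 1999--2040.

\bibitem[FHKK]{FHKK} Z. Fan, S. Han, S.-J. Kang, Y. R. Kim, \emph{Crystal bases and canonical bases for quantum Borcherds-Bozec algebras}, arXiv:2211.02859.

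\bibitem[FKKT]{FKKT} Z. Fan, S.-J. Kang, Y. R. Kim, B. Tong, \emph{Global bases for quantum Borcherds-Bozec algebras}, Math. Z. (2022); numbering as in arXiv:2108.04732.

\bibitem[FH]{FH} J. Fang, X. He, \emph{Thickening realization and positivity properties of canonical bases}, arXiv:2609.06676.

\bibitem[GL]{GL} I. Grojnowski, G. Lusztig, \emph{A comparison of bases of quantized enveloping algebras}, Contemp. Math. \textbf{153} (1993), 11--19.

\bibitem[Is]{Ish} M. Ishii, \emph{Path model for representations of generalized Kac-Moody algebras}, arXiv:1112.3708.

\bibitem[JKK]{JKK} K. Jeong, S.-J. Kang, M. Kashiwara, \emph{Crystal bases for quantum generalized Kac-Moody algebras}, Proc. London Math. Soc. \textbf{90} (2005), 395--438.

\bibitem[KK]{KK} S.-J. Kang, Y. R. Kim, \emph{Quantum Borcherds-Bozec algebras and their integrable representations}, arXiv:1912.06115.

\bibitem[KKT1]{KKT1} S.-J. Kang, Y. R. Kim, B. Tong, \emph{Categorification of quantum Borcherds-Bozec algebras}, arXiv:2406.18378.

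\bibitem[KKT2]{KKT2} S.-J. Kang, Y. R. Kim, B. Tong, \emph{Quantum groups of Borcherds-Cartan type and Khovanov-Lauda-Rouquier algebras}, arXiv:2501.06209.

\bibitem[KS]{KS} S.-J. Kang, O. Schiffmann, \emph{Canonical bases for quantum generalized Kac-Moody algebras}, Adv. Math. \textbf{200} (2006), 455--478.

\bibitem[Ka1]{Kas91} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Ka2]{Kas93} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem[Ka3]{Kas94} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[Li]{Li} Y. Li, \emph{Tensor product varieties, perverse sheaves, and stability conditions}, Selecta Math. \textbf{20} (2014), 359--401.

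\bibitem[LL]{LL} Y. Li, Z. Lin, \emph{Canonical bases of Borcherds-Cartan type}, Nagoya Math. J. \textbf{194} (2009), 169--193.

\bibitem[Lu1]{Lus93} G. Lusztig, \emph{Tight monomials in quantized enveloping algebras}, Israel Math. Conf. Proc. \textbf{7} (1993), 117--132.

\bibitem[Lu2]{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem[Ma]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\end{thebibliography}

\end{document}
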